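\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ssi}{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}

\title{A short proof of the independence of\\ $\ell$-adic representations of geometric Galois groups}
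\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a function field over an algebraically closed field and let $X$ be a separated $K$-scheme of finite type. B\"ockle, Gajda and Petersen, and independently Cadoret and Tamagawa, showed that the Galois representations on the $\ell$-adic cohomology of $X$ are almost independent as $\ell$ varies. We give a simpler proof, valid in every characteristic. An elementary criterion for a Sylow subgroup to be normal replaces both the structure theory of finite linear groups (Nori, Larsen--Pink) and the comparison of simple groups of Lie type. The proof also needs no theory of weights, no automorphic forms, and no ramification theory or class field theory beyond that of curves.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a profinite group, and let $\rho_\ell\colon\Gamma\to G_\ell$ be continuous homomorphisms indexed by a set $L$ of primes. In Serre's terminology \cite{Serre}, the family is \emph{independent} if the product map
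$$\Gamma\longrightarrow\prod_{\ell\in L}\rho_\ell(\Gamma)$$
is onto. It is \emph{almost independent} if its restriction to some open subgroup of $\Gamma$ is independent.

We are interested in families that come from geometry. Let $K$ be a field of characteristic $p\ge0$, with algebraic closure $\wt K$ and absolute Galois group $\Gal(K)$. For a separated $K$-scheme $X$ of finite type, an integer $q\ge0$ and a prime $\ell\ne p$, write $\rho^{(q)}_{\ell,X}$ and $\rho^{(q)}_{\ell,X,c}$ for the representations of $\Gal(K)$ on $H^q(X_{\wt K},\Qq_\ell)$ and $H^q_c(X_{\wt K},\Qq_\ell)$. Serre \cite{Serre} proved that these families are almost independent if $K$ is a number field, and Gajda and Petersen \cite{GP} extended this to finitely generated fields of characteristic zero. The subject of this article is the geometric counterpart, due to B\"ockle, Gajda and Petersen \cite[Thm.~1.2]{BGP} and, independently, to Cadoret and Tamagawa \cite{CT}.

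\begin{Thm}[cf.~Theorem~\ref{precise}]\label{main}
Suppose that $K$ is finitely generated over an algebraically closed field $k$ of characteristic $p\ge0$. For every separated $K$-scheme $X$ of finite type and every $q\ge0$, both $(\rho^{(q)}_{\ell,X})_{\ell\ne p}$ and $(\rho^{(q)}_{\ell,X,c})_{\ell\ne p}$ are almost independent.
\end{Thm}

The proofs known to us have two steps. First one shows that, over a finite extension of $K$, the image at $\ell$ is generated by its $\ell$-Sylow subgroups for almost all $\ell$. Then one shows that two such images have no common quotient. For the second step one identifies their simple quotients as cyclic or of Lie type, by the theorems of Nori \cite{Nori} or Larsen and Pink \cite{LP}, and one tells the characteristics apart by comparing the orders of the simple groups of Lie type \cite{Artin,KLST}. This is the method of \cite[\S6]{Serre}. In the arXiv version of \cite{BGP}, to which our numbering refers, the first step uses Larsen--Pink as well. It also uses the finiteness theorem of Katz and Lang, the tameness criteria of Kerz, Schmidt and Wiesend, Deligne's purity theorem and Lafforgue's Langlands correspondence. A shorter geometric route is known: one cuts down to a curve by Bertini's theorem, obtains tameness from the uniform local monodromy theorem \cite[6.3.2]{Berthelot}, and specializes to a finite field (cf.~\cite[Ex.~3.1]{CT} and \cite[\S4.2]{CHT}).

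We keep the two steps and the passage to curves, and simplify the proof in three places. (i) We show that a subquotient of $\GL_n(\Zz_\ell)$ has a normal $\ell$-Sylow subgroup as soon as the normalizer of that subgroup induces few automorphisms on it. The proof consists of a sum over cosets and unique factorization of polynomials. This settles the second step without identifying any simple group. (ii) The same criterion applies to commutator subgroups. With Jordan's theorem and class field theory for curves, it gives the first step for tame families over a finite field. (iii) We obtain tameness, and at the same time a bound on the dimensions, from hyperplane sections and Euler characteristics. Neither purity nor the local monodromy theorem is needed. What remains from algebraic geometry is standard \'etale cohomology, the tame fundamental group of curves, Bertini's theorem, and de Jong's alterations, which serve only to reduce to smooth projective varieties.

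Section~\ref{groups} contains (i), and Section~\ref{fund} contains (ii) and (iii). Section~\ref{criterion} deduces an independence criterion from (i). Section~\ref{reductions} reduces to smooth projective varieties over function fields of curves, and Section~\ref{end} finishes the proof. No result of \cite{BGP}, \cite{CT} or \cite{CHT} is assumed.

We have not found Theorem~\ref{sylow} or its proof in the literature. Several of the surrounding arguments are not ours, and are included to make the proof complete. Lemma~\ref{trace} is a standard relative trace computation from modular representation theory. The use of Jordan's theorem together with class field theory, and the use of Goursat's lemma, follow \cite{Serre} (see also \cite{GP,BGP}). Playing hyperplane sections against an Euler characteristic is a familiar device, used by Katz \cite{KatzBetti} to bound Betti numbers. Lemma~\ref{special} is Grothendieck's, and Lemma~\ref{devissage} is the d\'evissage of \cite[6.3.2]{Berthelot} and \cite[Thm.~6.6]{BGP}.

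\section{Notation}\label{notation}

Homomorphisms of profinite groups are continuous, subgroups are closed, and generation and commutator subgroups are understood topologically. We use Sylow theory and the Schur--Zassenhaus theorem for profinite groups \cite[\S2.3]{RZ}. ``Almost all'' means all but finitely many.

Fix a prime $\ell$. For a profinite group $G$, let $G^+$ be the subgroup generated by its $\ell$-Sylow subgroups. We call $G$ \emph{$\ell$-generated} if $G=G^+$. This property passes to quotients and extensions. For an $\ell$-Sylow subgroup $P$ of $G$ put
$$a_\ell(G)=[N_G(P):C_G(P)],$$
which may be infinite. The \emph{Frattini argument} says that $G=R\,N_G(R_\ell)$ if $R$ is normal in $G$ and $R_\ell$ is an $\ell$-Sylow subgroup of $R$. It implies that a surjection $G\to Q$ maps $N_G(P)$ onto the normalizer of the image of $P$. Hence $a_\ell(Q)\le a_\ell(G)$.

A compact subgroup $G$ of $\GL_n(\Qq_\ell)$ stabilizes a lattice $\Lambda$. We write $\ol G\subset\GL_n(\Ff_\ell)$ for its image on the semisimplification of $\Lambda/\ell\Lambda$, and $O(G)$ for the kernel of $G\to\ol G$. The group $O(G)$ is open and pro-$\ell$. So subgroups of $G$ of order prime to $\ell$ are finite, and only finitely many primes divide the order of $G$. Every normal pro-$\ell$ subgroup of $G$ lies in $O(G)$, because it acts trivially on simple $\Ff_\ell[G]$-modules.

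A family of representations on $\Qq_\ell$-vector spaces $V_\ell$ is \emph{bounded} if $\dim V_\ell\le n$ for some $n\ge1$ independent of $\ell$. We then regard the images as subgroups of $\GL_n(\Qq_\ell)$. The superscript $\ssi$ denotes semisimplification.

For a separated $K$-scheme $X$ of finite type we abbreviate $H^i(X_{\wt K},\Qq_\ell)$ to $H^i_\ell(X)$, and $H^i_c(X_{\wt K},\Qq_\ell)$ to $H^i_{c,\ell}(X)$. A star in place of $i$ denotes the sum over all degrees. We freely use finiteness, excision, base change, Poincar\'e duality and the weak Lefschetz theorem \cite{Milne}. The field $K$ will always contain an algebraically closed field $k$ of characteristic $p\ge0$, so Tate twists are trivial. For any finite extension $K'/K$ we view $\Gal(K')$ as an open subgroup of $\Gal(K)$.

\section{Results from group theory}\label{groups}

The aim of this section is the following theorem and its corollary.

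\begin{Thm}\label{sylow}
Let $n,e\ge1$ and let $\ell>n^{2e}$ be a prime. Let $Q$ be a quotient of a compact subgroup of $\GL_n(\Qq_\ell)$. If $a_\ell(Q)\le e$, then $Q$ has a normal $\ell$-Sylow subgroup.
\end{Thm}

\begin{Cor}\label{cor}
Let $G$ be a compact subgroup of $\GL_n(\Qq_\ell)$.
\begin{enumerate}
\item[(a)] Suppose that $\ell>n^{2\cdot n!}$ and that $G$ is $\ell$-generated. If $\ell'\ne\ell$ and $G'\subset\GL_n(\Qq_{\ell'})$ is compact and $\ell'$-generated, then $G$ and $G'$ have no nontrivial common quotient.
\item[(b)] Suppose that $\ell>n^2$ and that $G/G^+$ is abelian. Then $[G,G]$ is $\ell$-generated.
\end{enumerate}
\end{Cor}

We need one lemma. It is a finite analogue of the fact that a vector fixed by a Borel subgroup of a connected linear algebraic group is fixed by the whole group.

\begin{Lem}\label{trace}
Let $G$ be a finite group, $P$ an $\ell$-Sylow subgroup and $N=N_G(P)$. If $M$ is an $\Ff_\ell[G]$-module of dimension less than $\ell$, then $M^N=M^G$.
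\end{Lem}

\begin{proof}
For $u\in P$ the operator $u-1$ is nilpotent on $M$. As $\dim M\le\ell-1$, we get
$$1+u+\dots+u^{\ell-1}=(u-1)^{\ell-1}=0\quad\text{on }M.$$
Let $m\in M^N$. The vector $\sum_{gN\in G/N}gm$ is fixed by $G$, and we show that it equals $m$. Split the sum according to the orbits of $P$ on $G/N$. The only fixed point is $N$, since $P$ is the only $\ell$-Sylow subgroup of $N$. It contributes $m$. The stabilizer $P_0$ of any other point $gN$ is a proper subgroup of $P$, so it lies in a normal subgroup $P_1$ of index $\ell$. For $u\in P\smallsetminus P_1$, the orbit of $gN$ contributes
\[(1+u+\dots+u^{\ell-1})\sum_{h\in P_1/P_0}hgm=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sylow}]
Write $Q=G/R$ with $G\subset\GL_n(\Qq_\ell)$ compact, and let $R_\ell$ be an $\ell$-Sylow subgroup of $R$. By the Frattini argument we may replace $G$ by $N_G(R_\ell)$ and $R$ by $N_R(R_\ell)$. Then $R_\ell$ is normal in $G$, so it lies in $O(G)$. Let $P$ be an $\ell$-Sylow subgroup of $G$. We have
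$$P\cap R=R_\ell\subset O(G)\subset P.$$
Thus the image $\ol P$ of $P$ in $\ol G$ is an $N_G(P)$-equivariant quotient of its image in $Q$. Since $N_G(P)$ maps onto $N:=N_{\ol G}(\ol P)$, the group $N$ induces at most $e$ automorphisms of $\ol P$. It suffices to prove that $\ol P$ is normal in $\ol G$, for then $P$ is normal in $G$.

Let $u\in\ol P$, and let $u_1,\dots,u_r\in\ol P$ be its distinct conjugates under $N$, so that $r\le e$. Let $W$ be the space of $n\times n$ matrices over $\Ff_\ell$, on which $\ol G$ acts by conjugation. In the symmetric algebra of $W$, form the product
$$F=u_1\cdot u_2\cdots u_r\in\Sym^r(W).$$
It is fixed by $N$, and $\dim\Sym^r(W)\le n^{2e}<\ell$. By Lemma~\ref{trace} it is fixed by $\ol G$. Now the symmetric algebra is a polynomial ring, and the $u_i$ are nonzero elements of degree one. For $g\in\ol G$ the element $gug^{-1}$ divides $gF=F$. By unique factorization, $gug^{-1}=cu_i$ for some $i$ and some $c\in\Ff_\ell^\times$. Both $gug^{-1}$ and $u_i$ are unipotent matrices, so $c=1$. Hence $gug^{-1}\in\ol P$.
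\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) An $\ell$-Sylow subgroup $P'$ of $G'$ is finite. The degrees of its irreducible representations over $\wt\Qq_{\ell'}$ are powers of $\ell$, and $\ell>n$. So its given faithful representation is a sum of $n$ characters of degree one. The normalizer of $P'$ permutes the characters that occur, and an element which fixes each of them centralizes $P'$. Therefore $a_\ell(G')\le n!$. A common quotient $Q$ of $G$ and $G'$ thus has $a_\ell(Q)\le n!$, and its $\ell$-Sylow subgroup is normal by Theorem~\ref{sylow}. Being $\ell$-generated, $Q$ is pro-$\ell$. Being also $\ell'$-generated, it is trivial.

(b) Put $D=[G,G]$ and $Q=G/D^+$. Then $[Q,Q]=D/D^+$ has order prime to $\ell$. For an $\ell$-Sylow subgroup $P$ of $Q$ we get $[N_Q(P),P]\subset P\cap[Q,Q]=1$, that is, $a_\ell(Q)=1$. By Theorem~\ref{sylow}, $Q^+=P$. By hypothesis $[Q,Q]\subset Q^+$, so $D/D^+$ is trivial.
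\end{proof}

We close the section with a consequence of Jordan's classical theorem. That theorem provides a constant $J(n)$ such that every finite subgroup of $\GL_n$ over a field of characteristic zero has an abelian normal subgroup of index at most $J(n)$. The argument is taken from \cite[\S5.2]{Serre}.

\begin{Lem}\label{jordan}
If $G\subset\GL_n(\Qq_\ell)$ is compact, then $G/G^+$ is finite and has an abelian subgroup of index at most $J(n)$.
\end{Lem}

\begin{proof}
Let $P$ be an $\ell$-Sylow subgroup. Then $G=G^+N_G(P)$ by Frattini, and $N_G(P)=P\rtimes T$ by Schur--Zassenhaus. The group $T$ has order prime to $\ell$, so it is a finite subgroup of $\GL_n(\Qq_\ell)$. It maps onto $G/G^+$, and Jordan's theorem applies to it.
\end{proof}

\section{Fundamental groups of curves: finiteness and ramification}\label{fund}

This section treats tame families on curves over finite fields, their specialization, and the tameness of the families given by cohomology.

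Curves over a field are smooth and geometrically connected. A homomorphism from the Galois group of the function field of a curve $C$, or from $\pi_1(C)$, is \emph{tame} if it kills the wild inertia groups at all points of the smooth compactification $\ol C$. Let $\pi_1^t(C)$ be the largest tame quotient of $\pi_1(C)$. We use two classical finiteness theorems.
\begin{enumerate}
\item[(F1)] For a curve $C$ over an algebraically closed field, $\pi_1^t(C)$ is finitely generated \cite[XIII.2.12]{SGA1}.
\item[(F2)] Let $F$ be a function field of one variable over a finite field $\kappa$, and let $\Sigma$ be a finite set of places. The maximal abelian extension of $F$ that is unramified outside $\Sigma$ and tame at $\Sigma$ is finite over $F\wt\kappa$. Indeed, class field theory identifies its Galois group over $F\wt\kappa$ with the degree zero ray class group of modulus $\Sigma$ \cite[Ch.~VI]{SerreCFT}.
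\end{enumerate}

\begin{Prop}\label{finitefield}
Let $C$ be a curve over a finite field $\kappa$, and let $(\rho_\ell)_{\ell\in L}$ be a bounded family of representations of $\pi_1^t(C)$. Then $\pi_1^t(C_{\wt\kappa})$ has an open subgroup $D$ such that $\rho_\ell(D)$ is $\ell$-generated for almost all $\ell\in L$.
\end{Prop}

\begin{proof}
Let $n$ bound the dimensions. The group $\Pi=\pi_1^t(C)$ is an extension of $\widehat\Zz$ by $\pi_1^t(C_{\wt\kappa})$, so it is finitely generated by (F1). Hence the intersection $\Pi'$ of its open subgroups of index at most $J(n)$ is open and normal. By (F2), applied to the fixed field of $\Pi'$, the group $D=[\Pi',\Pi']$ is an open subgroup of $\pi_1^t(C_{\wt\kappa})$.

Let $\ell>\max(n^2,[\Pi:\Pi'])$ and put $G=\rho_\ell(\Pi')$. This group is normal in $\rho_\ell(\Pi)$ of index prime to $\ell$, so $G^+=\rho_\ell(\Pi)^+$. By Lemma~\ref{jordan} for $\rho_\ell(\Pi)$ and the choice of $\Pi'$, the group $G/G^+$ is abelian. By Corollary~\ref{cor}(b), $\rho_\ell(D)=[G,G]$ is $\ell$-generated.
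\end{proof}

We shall reach a finite field through the following form of Grothendieck's specialization theorem.

\begin{Lem}\label{special}
Let $S$ be a regular connected noetherian scheme, let $\ol\CC\to S$ be a smooth proper relative curve with geometrically connected fibres, and let $\CC\subset\ol\CC$ be the complement of finitely many disjoint sections. Let $\sigma\colon\pi_1(\CC)\to G$ be a homomorphism to a profinite group that is tame on a geometric fibre over the generic point of $S$. Then $\sigma$ is tame on every geometric fibre $\CC_{\ol s}$, and $\sigma(\pi_1(\CC_{\ol s}))$ does not depend on $\ol s$.
\end{Lem}

\begin{proof}
We may assume that $G$ is finite and $\sigma$ is onto. Let $Z\to\CC$ be the corresponding connected Galois cover, and let $\ol Z$ be the normalization of $\ol\CC$ in $Z$. By Abhyankar's lemma \cite[XIII.2.3(a), XIII.5.5]{SGA1}, \'etale locally along a boundary section $t=0$ the cover $\ol Z$ is a disjoint union of covers $z^m=t$ with $m$ invertible. This gives tameness on all fibres. It also shows that $\ol Z$ is smooth and proper over $S$, with $Z$ dense in every fibre.

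In the Stein factorization $\ol Z\to S'\to S$, the connected scheme $S'$ is therefore finite \'etale over $S$ \cite[X.1.2]{SGA1}, and its points over $\ol s$ correspond to the connected components of $Z_{\ol s}$. The image of $\pi_1(\CC_{\ol s})$ is the stabilizer in $G$ of one of these points. An automorphism of a connected \'etale cover that fixes a geometric point is the identity. So this stabilizer is the kernel of $G\to\Aut(S'/S)$, whatever $\ol s$ is.
\end{proof}

To verify tameness we use two facts about the Euler characteristic $\chi_c=\sum_i(-1)^i\dim H^i_c$.
\begin{enumerate}
\item[(E1)] For a separated scheme $Z$ of finite type over an algebraically closed field, $\chi_c(Z)=\chi_c(Z,\Qq_\ell)$ is the same for all $\ell$ invertible in the field (cf.~\cite[\S1]{Illusie}). Indeed, to compare two primes one specializes to a finite field, where by the trace formula $-\chi_c$ is the degree of the zeta function.
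\item[(E2)] For a lisse $\Qq_\ell$-sheaf $\CF$ on a curve $C$ over $k$, with $\ell\neq p$, the Grothendieck--Ogg--Shafarevich formula reads $\chi_c(C,\CF)=\chi_c(C)\operatorname{rank}\CF-\Sw(\CF)$ (cf.~\cite[2.3.1]{KatzGKM}). Here $\Sw(\CF)$ is the sum of the Swan conductors at the points of $\ol C\smallsetminus C$. It vanishes if and only if $\CF$ is tame.
\end{enumerate}

\begin{Prop}\label{tame}
Let $K$ be the function field of a curve over $k$, and let $Y$ be a smooth projective $K$-scheme. Then the family $(H^*_\ell(Y))_{\ell\ne p}$ is bounded, and there is one finite extension of $K$ over which all its members are tame.
\end{Prop}

\begin{proof}
Tameness persists under finite extensions, so we may enlarge $K$ as we go. We argue by induction on $d=\dim Y$, and may assume $Y$ geometrically connected. The case $d=0$ is trivial. For $d>0$ choose a smooth hyperplane section $Y'$. If $i<d$, then $H^i_\ell(Y)$ embeds in $H^i_\ell(Y')$ by weak Lefschetz, and $H^{2d-i}_\ell(Y)$ is dual to $H^i_\ell(Y)$. By induction the $H^i_\ell(Y)$ with $i\ne d$ have bounded dimension, and we may assume that they are all tame. By (E1) for $Y_{\wt K}$, the dimension of $H^d_\ell(Y)$ is bounded too.

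Fix a prime $\lambda\ne p$. Enlarge $K$ so that $\Gal(K)$ acts on $H^d_\lambda(Y)$ through a pro-$\lambda$ group, and hence tamely. Extend $Y$ to a smooth projective morphism $f\colon\CY\to C$, where $C$ is a curve with function field $K$. The Leray spectral sequence and (E2) give
$$\chi_c(\CY)=\sum_i(-1)^i\chi_c(C,R^if_*\Qq_\ell)=\chi_c(C)\,\chi_c(Y_{\wt K})-(-1)^d\Sw(R^df_*\Qq_\ell).$$
By (E1), the last term does not depend on $\ell$. It vanishes for $\ell=\lambda$, so it vanishes for all $\ell\ne p$.
\end{proof}

\section{A criterion for independence}\label{criterion}

The following criterion is purely group-theoretic.

\begin{Prop}\label{indep}
Let $(\rho_\ell)_{\ell\in L}$ be a bounded family of representations of a profinite group $\Gamma$, and suppose that $\rho_\ell(\Gamma)$ is $\ell$-generated for almost all $\ell$. Then the family is independent on an open subgroup $H$ of $\Gamma$ such that $\rho_\ell(H)$ is $\ell$-generated for every $\ell\in L$. One can arrange that $\rho_\ell(H)$ is pro-$\ell$ for all $\ell$ in a given finite subset of $L$.
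\end{Prop}

\begin{proof}
Put $G_\ell=\rho_\ell(\Gamma)\subset\GL_n(\Qq_\ell)$. We may replace $\Gamma$ by its image in $\prod_{\ell\in L}G_\ell$. For $I\subset L$ let $\Gamma_I$ be the projection of $\Gamma$ to $\prod_{\ell\in I}G_\ell$. Choose a finite set $B\subset L$, containing the given one, such that $\ell>n^{2\cdot n!}$ and $G_\ell$ is $\ell$-generated for all $\ell\in L\smallsetminus B$.

We claim that $\Gamma_I=\prod_{\ell\in I}G_\ell$ for every $I\subset L\smallsetminus B$. By compactness it suffices to treat finite $I$, and we use induction. Suppose the claim holds for $I$ but fails for $I\cup\{\ell\}$. By Goursat's lemma, $G_\ell$ and $\prod_{\ell'\in I}G_{\ell'}$ have a common finite simple quotient. The factors $G_{\ell'}$ have normal images in this quotient, so one of them maps onto it. This contradicts Corollary~\ref{cor}(a).

Let $B'$ be the finite set obtained by adding to $B$ the primes of $L$ that divide the order of $\Gamma_B$. Let $\ell\in L\smallsetminus B'$. By the claim, $\Gamma\cap(\Gamma_B\times G_\ell)$ projects onto $G_\ell$. Its $\ell$-Sylow subgroups project trivially to $\Gamma_B$, so they generate the factor $G_\ell^+=G_\ell$. Thus $\Gamma$ contains this factor. As $\Gamma$ is closed, it follows that
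$$\Gamma=\Gamma_{B'}\times\prod_{\ell\in L\smallsetminus B'}G_\ell.$$
The group $U=\Gamma_{B'}\cap\prod_{\ell\in B'}O(G_\ell)$ is open in $\Gamma_{B'}$. It is pronilpotent, hence the product of its Sylow subgroups, and these are its projections to the $O(G_\ell)$. So $H=U\times\prod_{\ell\in L\smallsetminus B'}G_\ell$ has the required properties.
\end{proof}

\section{Two reductions}\label{reductions}

From now on $k$, $K$ and $X$ are as in Theorem~\ref{main}, and $\rho_\ell$ denotes the representation of $\Gal(K)$ on
$$V_\ell=H^*_\ell(X)\oplus H^*_{c,\ell}(X)\qquad(\ell\ne p).$$
The first reduction concerns the field, and the second the scheme.

\begin{Lem}\label{curve}
There are an algebraically closed field $k'\supset k$ and a function field $K'\supset K$ of a curve over $k'$ such that $\Gal(K')\to\Gal(K)$ is onto.
\end{Lem}

\begin{proof}
Let $d$ be the transcendence degree of $K/k$. For $d=0$ take $K'=k(t)$, and for $d=1$ take $K'=K$. For $d\ge2$ it suffices to lower $d$ by one. Choose $x,y\in K$ algebraically independent over $k$, let $a,b$ be indeterminates, and put
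$$k_1=k(a,b,ax+by)\subset K(a,b).$$
Bertini's theorem \cite[Thms.~6.3, 6.10]{Jouanolou} says that the preimage of the generic line under a dominant morphism from an irreducible $k$-variety to $\Aa^2$ is geometrically irreducible. Apply it to the map $(x,y)$ on a model of a finite separable extension $E/K$. The preimage is a $k_1$-variety with function field $E(a,b)$. So $E(a,b)\otimes_{k_1}k_1^{\rm sep}$ is a field. In other words, $K_1=K(a,b)\otimes_{k_1}k_1^{\rm sep}$ is a field, and $E\otimes_KK_1$ is a field for every $E$. Hence $\Gal(K_1)\to\Gal(K)$ is onto. The purely inseparable extension $K_1\wt k_1$ of $K_1$ has the same Galois group, and it is finitely generated of transcendence degree $d-1$ over $\wt k_1$.
\end{proof}

For the second reduction we use de Jong's theorem \cite[Thm.~4.1]{deJong}: an integral separated scheme of finite type over an algebraically closed field receives a proper, surjective, generically \'etale morphism from a dense open subscheme of a smooth projective variety.

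\begin{Lem}\label{devissage}
After a finite extension of $K$, there is a smooth projective $K$-scheme $Y$ such that $V_\ell^\ssi$ is a direct summand of $H^*_\ell(Y)^\ssi$ for every $\ell\ne p$.
\end{Lem}

\begin{proof}
Call a family of representations \emph{dominated} if it has the property stated for $(V_\ell)$. Subquotients of dominated families are dominated. So are extensions, by taking disjoint unions, and duals, by Poincar\'e duality. We may enlarge $K$ so that any finite diagram of $\wt K$-schemes of finite type is defined over $K$.

We show by induction on $\dim X$ that $(H^*_{c,\ell}(X))$ is dominated. By excision and the induction hypothesis, this holds for $X$ if and only if it holds for any one dense open subscheme. Since nilpotents do not affect cohomology, we may assume $X$ geometrically integral. By de Jong's theorem, some dense open $U\subset X$ has a finite \'etale cover $U'\to U$ with $U'$ dense and open in a smooth projective variety. The assertion holds for that variety, hence for $U'$. The trace map makes $H^*_{c,\ell}(U)$ a direct summand of $H^*_{c,\ell}(U')$. So the assertion holds for $U$, hence for $X$.

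By duality, $(H^*_\ell(X))$ is dominated if $X$ is smooth. In general, de Jong's theorem and the construction of \cite[6.2.5]{Deligne} give, after a finite extension of $K$, a proper hypercovering $X_\bullet\to X$ with $X_i$ smooth for $i\le2\dim X$. Cohomological descent \cite[\S5.3]{Deligne} gives a Galois equivariant spectral sequence
$$E_1^{i,j}=H^j_\ell(X_i)\ \Longrightarrow\ H^{i+j}_\ell(X).$$
The abutment vanishes in degrees above $2\dim X$. So $H^*_\ell(X)$ is a successive extension of subquotients of $H^*_\ell(X_0),\dots,H^*_\ell(X_{2\dim X})$, and the family is dominated.
\end{proof}

\section{Proof of the main theorem}\label{end}

Independence passes from the $V_\ell$ to direct summands. Theorem~\ref{main} is therefore a consequence of the following more precise statement.

\begin{Thm}\label{precise}
The family $(\rho_\ell)_{\ell\ne p}$ is bounded, and $\Gal(K)$ has an open subgroup $H$ such that:
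\begin{enumerate}
\item[(i)] the group $\rho_\ell(H)$ is $\ell$-generated for every $\ell\ne p$;
\item[(ii)] the family $(\rho_\ell|_H)_{\ell\ne p}$ is independent.
\end{enumerate}
\end{Thm}

\begin{proof}
Cohomology is invariant under extension of the algebraically closed ground field. So by Lemma~\ref{curve} we may assume that $K$ is the function field of a curve $C$ over $k$. We may also replace $K$ by finite extensions. Let $Y$ be as in Lemma~\ref{devissage}, and let $\sigma_\ell$ be the representation on $H^*_\ell(Y)$. By Proposition~\ref{tame}, the family $(\sigma_\ell)$ is bounded and we may assume that all $\sigma_\ell$ are tame. In particular $(\rho_\ell)$ is bounded.

Shrink $C$ so that $Y$ extends to a smooth projective $C$-scheme. This scheme, the curve $\ol C$ and the points of $\ol C\smallsetminus C$ descend to a finitely generated subring $A$ of $k$. After inverting an element of $A$, the ring $A$ is regular, the model $\CC$ of $C$ is as in Lemma~\ref{special}, and the model of $Y$ is smooth and projective over $\CC$. Localize $A$ at a maximal ideal. Its residue field $\kappa$ is finite, say of characteristic $p_0$, and every prime $\ell\ne p_0$ is now invertible in $A$. (If $p>0$, then $p_0=p$.)

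By smooth and proper base change, the product $\sigma=(\sigma_\ell)_{\ell\ne p_0}$ comes from a homomorphism on $\pi_1(\CC)$, which we also call $\sigma$. It is tame on $\CC_k=C$. By Lemma~\ref{special}, its restriction to the closed fibre factors through $\pi_1^t(\CC_\kappa)$, and
$$\sigma(\Gal(K))=\sigma(\pi_1(C))=\sigma(\pi_1^t(\CC_{\wt\kappa})).$$
Let $D\subset\pi_1^t(\CC_{\wt\kappa})$ be the open subgroup given by Proposition~\ref{finitefield}, and let $\Gamma$ be the preimage of $\sigma(D)$ in $\Gal(K)$. Then $\Gamma$ is open, and $\sigma_\ell(\Gamma)=\sigma_\ell(D)$ is $\ell$-generated for almost all $\ell$.

The kernel of $\sigma_\ell$ acts trivially on $V_\ell^\ssi$. Its image under $\rho_\ell$ is thus compact and unipotent, hence pro-$\ell$. So $\rho_\ell(\Gamma)$ is an extension of a quotient of $\sigma_\ell(\Gamma)$ by a pro-$\ell$ group, and it is $\ell$-generated for almost all $\ell$. Proposition~\ref{indep} now provides $H$.
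\end{proof}

\begin{Rem}
The refined statement \cite[Thm.~7.5]{BGP} allows any ground field $k$ and restricts to $\Gal(K\wt k)$. This case is Theorem~\ref{precise} for $K\wt k/\wt k$. That statement also describes the groups $G=\rho_\ell(H)$: modulo a normal pro-$\ell$ subgroup, $G$ is an extension of a product of finite simple groups of Lie type in characteristic $\ell$ by an abelian group of bounded order prime to $\ell$. Our proof of independence does not use this description, but it can be recovered from (i) and \cite[Thm.~0.2]{LP} as follows.

Let $n$ bound the dimensions. The cited theorem gives a constant $J'(n)$ and normal subgroups $G_3\subset G_2\subset G_1$ of $\ol G$ such that $[\ol G:G_1]\le J'(n)$, the group $G_1/G_2$ is a product of simple groups of Lie type in characteristic $\ell$, the group $G_2/G_3$ is abelian of order prime to $\ell$, and $G_3$ is an $\ell$-group. By Proposition~\ref{indep} we can choose $H$ so that $G$ is pro-$\ell$ for $\ell\le\max(n,J'(n))$. For the other $\ell$ we have $G_1=\ol G$ by (i), and $G_3=1$ by the definition of $\ol G$. The $\ell$-generated group $\ol G$ permutes the at most $n$ weight spaces of $G_2$ over $\wt\Ff_\ell$. So it preserves each of them, and acts on each with determinant one. If their dimensions are $n_1,\dots,n_r$, then $|G_2|\le n_1\cdots n_r\le2^n$.
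\end{Rem}

\end{document}
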